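\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\def\et#1{\tilde{e}_{#1}}
\def\ft#1{\tilde{f}_{#1}}
\def\La{\Lambda}
\def\slth{\widehat{sl}(2)}
\def\X{{\bf X}}
\def\Y{{\bf Y}}
\def\Proof{\noindent{\sl Proof.}\quad}
\def\qed{~\rule{1mm}{2.5mm}\medskip}

\begin{document}
\title{Demazure crystals and the last column:\\ the $\slth$ case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Foda, Misra and Okado which describes
all Demazure crystals of $\slth$ by extended Young diagrams. It uses only the
signature rule and Kashiwara's recursion, and rests on the fact that the last
column of a crystal element has a single color.
\end{abstract}

\setcounter{section}{-1}

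\section{Introduction}

Our aim is to derive the main theorem of Foda, Misra and Okado
\cite[Theorem 2]{FMO} directly from the rules that define the crystals
involved. We begin with the statement, and with the known routes to it.

\subsection{Demazure modules and vertex models}

Let $\La=s\La_0+t\La_1$ be a dominant weight of $\slth$, of level $k=s+t$. The
elements of the crystal $B(\La)$ can be written as $k$-tuples
$\Y=(Y_1,\dots,Y_k)$ of extended Young diagrams \cite{MM,JMMO}. For each Weyl
group element $w$, the Demazure module $E_w(\La)$ has a crystal
$B_w(\La)\subset B(\La)$ \cite{K}. The theorem of \cite{FMO} says that this
subset is cut out by upper bounds on the widths of $Y_1$ and $Y_{s+1}$. It is
the result which connects Demazure characters with the finite configuration
sums of solvable lattice models.

\subsection{Earlier proofs}

The proof in \cite{FMO} starts from the inclusion relations among the $Y_j$,
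which come from the identification of $B(\La)$ with the highest lifts of paths
\cite{JMMO}. A descent to the highest weight vector then gives
$|Y_1|\ne|Y_{s+1}|$ for non-empty tuples. Finally there is an induction with
three cases, in which the two Weyl group elements of each length are linked by
the monotonicity of $B_w(\La)$ in the Bruhat order.

Kuniba, Misra, Okado and Uchiyama \cite{KMOU} proved a general criterion for
Demazure crystals in the path model. It relies on the theory of perfect
crystals, and highest lifts are needed again to pass from paths to diagrams.
Savage \cite[Theorem 8.1]{Sa} proved the corresponding theorem for reduced Young
pyramids, a model of $B(\La)$ obtained from quiver varieties. Jacon and Lecouvey
\cite{JL2} decide membership in any Demazure crystal of affine type $A$, by an
algorithm involving keys and combinatorial $R$-matrices.

\subsection{Main result}

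We prove the theorem in the following form (Theorem \ref{main}).
\begin{quote}
If $w=r_i\cdots$ has length $L$, then $B_w(\La)$ consists of those
$\Y\in B(\La)$ which have no nodes beyond column $L$, and only nodes of color
$i$ in column $L$.
\end{quote}
The proof comes from one remark: $\ft{i}$ never fills a concave corner which
directly follows another concave corner in the signature. This forces the last
column of $\Y$ to have a single color $i$, and then $\et{i}\Y\ne0$. One
induction, without cases, now gives the theorem for all $w$ and $\La$. Paths,
highest lifts, perfect crystals and Bruhat monotonicity are not used, and neither
is any explicit description of the set $B(\La)$.

Several ingredients have antecedents. The inductive step of applying $\et{i}$ as
often as possible is taken from \cite{FMO}, and the alternation of colors is used
for the easy inclusion in \cite{Sa}. The statements of Propositions \ref{widths}
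and \ref{color} are consequences of the full description of $B(\La)$ in
\cite{JMMO,FLOTW}; here they are proved in a few lines without it. Removable
nodes at the ends of longest rows were exploited by Jacon \cite[Lemma 4.2]{J},
and a last column with both colors is akin to a period in the sense of
\cite{JL1}.

\subsection{Outline of paper}

Section 1 recalls the signature rule and draws three consequences from it.
Section 2 proves the theorem. We close with some remarks in section 3.

\section{Extended Young diagrams}

\subsection{Preliminaries}

Fix $\La=s\La_0+t\La_1$ with integers $s,t\ge0$, and put $k=s+t$. An extended
Young diagram is, for our purposes, an ordinary Young diagram $Y$ together with
an integer, its charge. Its width $|Y|$ is the length of its first row. We
consider tuples $\Y=(Y_1,\dots,Y_k)$ with charges
\[
\gamma_1=\dots=\gamma_s=0,\qquad \gamma_{s+1}=\dots=\gamma_k=1,
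\]
and write $\Phi$ for the tuple of empty diagrams.

A {\em cell} $x=(j,a,b)$ is the place in row $a\ge1$ and column $b\ge1$ of the
$j$-th diagram. It is a {\em node} of $\Y$ if $Y_j$ occupies it. Its {\em content}
and its {\em diagonal number} are
\[
c(x)=b-a,\qquad d(x)=\gamma_j+c(x),
\]
and its {\em color} is $d(x)\bmod 2$. Thus cells which share an edge have
opposite colors. A {\em corner} of $\Y$ is a cell which can be added to its
diagram (a concave corner) or a node which can be removed from it (a convex
corner). Each diagram has at most one corner on each diagonal.

\begin{definition}[last column]
Column $m$ of $\Y$ is the set of all nodes of the form $(j,a,m)$, in all $k$
diagrams together. For $\Y\ne\Phi$, the last column of $\Y$ is column
$\max_j|Y_j|$.
\end{definition}

\subsection{The crystal $B(\La)$}

\subsubsection{The rules}

Let $i\in\{0,1\}$. List the corners of $\Y$ of color $i$ by decreasing diagonal
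number, and for equal diagonal numbers by increasing $j$. Writing $0$ for a
concave corner and $1$ for a convex one, we get the {\em $i$-signature} of $\Y$.
Delete adjacent pairs $(0,1)$ repeatedly, until a word $1\cdots10\cdots0$ is
left. Then $\ft{i}$ adds the cell of the leftmost surviving $0$, and $\et{i}$
removes the node of the rightmost surviving $1$. If the required letter does not
exist, the operator gives $0$.

Let $B(\La)$ be the set of tuples obtained from $\Phi$ by applying $\ft0$ and
$\ft1$ repeatedly. By \cite{JMMO}, $B(\La)\sqcup\{0\}$ is also stable under
$\et0$ and $\et1$, and with these operators $B(\La)$ is the crystal of the
irreducible $U_q(\slth)$-module $V(\La)$ of highest weight $\La$. This is the
realization in which the theorem of \cite{FMO} is stated.

\begin{lemma}\label{rule}
\begin{itemize}
\item[(i)] Contents weakly decrease along the $i$-signature. Corners of equal
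content in it belong to diagrams of equal charge, and appear in the order of
increasing $j$.
\item[(ii)] The corner filled by $\ft{i}$ is either the first one in the
$i$-signature, or directly follows a convex corner.
\end{itemize}
\end{lemma}

\Proof
(i) Let a corner $x$ of $Y_j$ precede a corner $x'$ of $Y_{j'}$. They have the
same color, so either $d(x)\ge d(x')+2$, or $d(x)=d(x')$ and $j<j'$. In the first
case $c(x)>c(x')$. In the second, $c(x)-c(x')=\gamma_{j'}-\gamma_j\ge0$.

(ii) Of two adjacent $0$'s, the left one cannot be deleted before the right one.
So the right one is never the leftmost surviving $0$.
\qed

\subsubsection{Example}

Let $\La=\La_0+\La_1$ and $\Y=\ft1^2\ft0^2\ft1\Phi$. With the colors written in
the nodes,
\[
\Y=\left(\;\begin{array}{|c|c|}\hline0&1\\ \hline\end{array}\;,\;
\begin{array}{|c|c|c|}\hline1&0&1\\ \hline\end{array}\;\right).
\]
The last column has color $1$, and the $1$-signature $(1,1,0)$ begins with $1$.
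The $0$-signature is $(0,0,0)$, with contents $3,2,-1$. Filling its second corner
would put a node of color $0$ into the last column, but Lemma \ref{rule}(ii)
forbids this.

\subsection{The last column}

\begin{proposition}\label{widths}
If $\Y\in B(\La)$, then $|Y_1|\ge\dots\ge|Y_s|$ and
$|Y_{s+1}|\ge\dots\ge|Y_k|$.
\end{proposition}

\Proof
The inequalities hold for $\Phi$. To break one, $\ft{i}$ must lengthen the first
row of some $Y_{j+1}$ which has the same charge and width as $Y_j$. But the
corresponding concave corner of $Y_j$ comes directly before that of $Y_{j+1}$ in
the $i$-signature, so Lemma \ref{rule}(ii) excludes this.
\qed

\begin{proposition}\label{color}
If $\Y\in B(\La)$ and $\Y\ne\Phi$, then all nodes in the last column of $\Y$ have
the same color.
\end{proposition}

\Proof
A newly opened column has only one node. So it suffices to show that, if the last
column $m$ of $\Y\in B(\La)$ has only nodes of color $1-i$, then $\ft{i}$ does
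not add a cell $y$ to this column. Suppose it does. Colors alternate down a
column, so the nodes of column $m$ all lie in first rows. Hence $y$ lies in row
$1$ or $2$ of some $Y_j$, and $c(y)$ is $m-1$ or $m-2$.

The cell to the right of any node of column $m$ is a concave corner of color $i$
and content $m$. By Lemma \ref{rule}(i) it precedes $y$. By Lemma \ref{rule}(ii),
$y$ is therefore preceded by a convex corner $z$ of color $i$. Because of its
color, $z$ lies to the left of column $m$, so
\[
c(z)\le m-2\le c(y).
\]
By Lemma \ref{rule}(i) both are equalities, and $z$ belongs to a diagram
$Y_{j'}$ with $j'<j$ and $\gamma_{j'}=\gamma_j$. Thus $z=(j',1,m-1)$ is removable
and $y=(j,2,m)$ is addable. This gives $|Y_{j'}|=m-1<m=|Y_j|$, contrary to
Proposition \ref{widths}.
\qed

\begin{proposition}\label{raise}
If $\Y\in B(\La)$ has a node of color $i$ in its last column, then
$\et{i}\Y\ne0$.
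\end{proposition}

\Proof
Let $Y_j$ be the first diagram of maximal width $m$, and let $x=(j,1,m)$. By
Proposition \ref{color}, $x$ has color $i$ and there is no node below it. So $x$
is a convex corner, of content $m-1$. A corner of larger content is the right
neighbor of a node in column $m$, and has color $1-i$. By Proposition
\ref{widths} and the choice of $j$, no earlier diagram has the charge of $Y_j$.
Lemma \ref{rule}(i) now shows that the $i$-signature begins with the $1$
contributed by $x$, and an initial $1$ is never deleted.
\qed

\section{Crystals of Demazure modules}

\subsection{Demazure crystals}

The Weyl group $W$ of $\slth$ is the infinite dihedral group generated by $r_0$
and $r_1$. Its elements of length $L>0$ are the two alternating products
\[
w^+_L=\cdots r_0r_1r_0,\qquad w^-_L=\cdots r_1r_0r_1
\qquad(L\mbox{ factors}).
\]
For $w\in W$, the Demazure module $E_w(\La)\subset V(\La)$ is generated from the
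weight space of weight $w\La$ by the raising operators. Kashiwara
\cite[section 3]{K} showed that its crystal is the subset $B_w(\La)$ of $B(\La)$
determined by $B_1(\La)=\{\Phi\}$ and, when $l(r_iw)<l(w)$,
\begin{equation}\label{rec}
B_w(\La)=\{\ft{i}^n\X\mid n\ge0,\ \X\in B_{r_iw}(\La),\ \et{i}\X=0\}
\setminus\{0\}.
\end{equation}

\subsection{Realization of $B_w(\La)$}

\begin{definition}[the sets $C(L,i)$]
For $L>0$ and $i\in\{0,1\}$, let $C(L,i)$ be the set of $\Y\in B(\La)$ such that
column $L+1$ is empty and every node in column $L$, if there is any, has color
$i$. Put $C(0,i)=\{\Phi\}$.
\end{definition}

\begin{theorem}\label{main}
Let $w\in W$ have length $L>0$, and let $r_i$ be the leftmost factor of its
reduced expression. Then $B_w(\La)=C(L,i)$. Equivalently,
\begin{eqnarray*}
B_{w^+_L}(\La)&=&\{\Y\in B(\La)\mid |Y_1|\le L,\ |Y_{s+1}|\le L-1\},\\
B_{w^-_L}(\La)&=&\{\Y\in B(\La)\mid |Y_1|\le L-1,\ |Y_{s+1}|\le L\}.
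\end{eqnarray*}
In each line the first condition is omitted if $s=0$, and the second if $t=0$.
\end{theorem}

\Proof
We have $B_{r_iw}(\La)=C(L-1,1-i)$, by definition if $L=1$ and by induction on
$L$ otherwise.

Let $\Y\in B_w(\La)$. By (\ref{rec}), it arises by adding nodes of color $i$ to a
tuple whose column $L$ is empty. So all nodes of $\Y$ in columns $L$ and $L+1$
have color $i$. As colors alternate along a row, column $L+1$ is empty. Hence
$\Y\in C(L,i)$.

Conversely, let $\Y\in C(L,i)$, and write $\Y=\ft{i}^n\X$ with $\X\in B(\La)$ and
$\et{i}\X=0$. Every node of $\X$ is a node of $\Y$, so $\X\in C(L,i)$. By
Proposition \ref{raise}, either $\X=\Phi$ or the last column of $\X$ has no node
of color $i$. Therefore column $L$ of $\X$ is empty, and then every node in
column $L-1$ has color $1-i$. Thus $\X\in C(L-1,1-i)$, and (\ref{rec}) gives
$\Y\in B_w(\La)$.

It remains to express $C(L,i)$ by widths. By Proposition \ref{color}, the
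condition on colors need only be tested on the first-row nodes $(j,1,L)$, which
have color $\gamma_j+L-1\bmod2$. Now $i\equiv L-1$ for $w^+_L$, and $i\equiv L$
for $w^-_L$. So $C(L,i)$ is defined by $|Y_j|\le L$ for all $j$, where equality
is allowed only for charge $0$ in the case of $w^+_L$, and only for charge $1$ in
the case of $w^-_L$. By Proposition \ref{widths}, it is enough to impose this on
the first diagram of each charge.
\qed

In particular, the smallest Demazure crystal containing a given tuple can be read
off from its last column.

\begin{corollary}
Let the last column of $\Y\in B(\La)\setminus\{\Phi\}$ be column $m$, of color
$i$, and let $v=r_ir_{1-i}\cdots$ have length $m$. Then $\Y\in B_w(\La)$ if and
only if $w=v$ or $l(w)>m$.
\end{corollary}

\section{Discussion}

Only two results were quoted in the proof: the realization of $B(\La)$ by the
signature rule, and the recursion (\ref{rec}). They serve to identify the objects
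that the theorem speaks about. The auxiliary facts of the original proof now
appear as by-products. The inequality $|Y_1|\ne|Y_{s+1}|$, for $s,t>0$ and
$\Y\ne\Phi$, follows from Propositions \ref{widths} and \ref{color}, and
monotonicity in the Bruhat order is visible in the definition of $C(L,i)$.

Theorem \ref{main} is the input from crystal theory to the character formulas in
section 3 of \cite{FMO}. The evaluation of the configuration sums carried out
there is a separate matter, which we have not revisited.

The argument depends on there being just two colors. This makes a column without
color $i$ a column of color $1-i$, and it makes a Weyl group element depend only
on its length and its leftmost factor. Both properties fail for
$\widehat{sl}(n)$ with $n>2$, for which we refer to \cite{KMOU,JL2}.

\end{document}
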